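# Binomial Sum and Hyperlogarithm Identities in Every Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hyperlogarithms with an arbitrary finite set of rational singularities. We prove that their motivic values at the rational points of any interval satisfy no universal constraints beyond the shuffle relations, the coaction, and a local condition at each prime. Consequently, for all hyperlogarithms of bounded weight at once, evaluation at a rational point equals a finite rational combination of evaluations in any prescribed interval between the same singularities. We also show that every $\zeta(n)$, $n\ge3$, is a rational combination of Apéry's sums $\sum_k x^k/(k^n\binom{2k}{k})$ at arbitrarily small rational $x$. The same holds for all nested versions of these sums outside an explicit palindromic family. The proof rests on counting values of several linear forms that are products of many primes.

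## 1. Introduction

This article proves that identities of the following shapes exist for every $n\ge3$:

$$\zeta(n)=\sum_j c_j\sum_{k=1}^\infty\frac{x_j^k}{k^n\binom{2k}{k}},\tag{1}$$

$$\zeta(n)=\sum_j c_j\sum_{k=1}^\infty\frac{x_j^k\sum_{i<k}\frac1i}{k^{n-1}\binom{2k}{k}},\tag{2}$$

$$\zeta(a_1,\dots,a_r)=\sum_j c_j\sum_{k_1>\dots>k_r\ge1}\frac{x_j^{k_1}}{k_1^{a_1}\cdots k_r^{a_r}}.\tag{3}$$

In each line the sum over $j$ is finite, the $c_j$ and $x_j$ are rational, and the $|x_j|$ can be made arbitrarily small. In (3), one choice of the $c_j,x_j$ serves all multiple zeta values of weight at most $n$.

For $n=2,3,4$ there are classical one-term identities (1), with $(c,x)=(3,1)$, $(-\frac52,-1)$ and $(\frac{36}{17},1)$. Their known extensions combine several sums with different harmonic weights [BB, AG, Ak]. Ablinger [Ab] evaluates such sums by rewriting them as iterated integrals and applying tables of relations. A geometrically convergent hypergeometric series for $\zeta(5)$ was conjectured by Zhao and proved by Au [Au], and polylogarithm ladders have been found numerically up to weight 17 [BaB].

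Zagier [Z] observed that unit equations with many solutions give relations between polylogarithms at rational points in every weight. That dimension count does not decide whether $\zeta(n)$ occurs in them. Kupers, Rudenko and Sierra [KRS] proved that multiple polylogarithms, with all arguments free, give all mixed Tate periods over a number field. Here the function and the range of its one argument are prescribed.

We explain the approach on (1). Call the inner sum $B_n(x)$ and substitute $x=2-y-1/y$. Then

$$B_2=-\tfrac12\log^2y,\qquad dB_n=B_{n-1}\Big(\frac{2\,dy}{y-1}-\frac{dy}{y}\Big).$$

For instance, $y=\frac12$ gives the known value $B_3(-\frac12)=-\frac14\zeta(3)+\frac16\log^32$. Unwanted terms such as $\log^32$ can be cancelled by combining many values of $y$, but $\zeta(n)$ might always cancel with them. This would force a relation, valid at all rational points of an interval, between analytic functions and polynomials in the prime exponents of $y$ and $1-y$. We show that such relations are trivial, for any number of singularities.

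To state the general result, fix $S=\{s_1,\dots,s_m\}\subset\mathbb Q$ with $m\ge2$, a component $J$ of $\mathbb R\setminus S$, and $b\in J\cap\mathbb Q$. For words in the letters $1,\dots,m$ put

$$H_\emptyset=1,\qquad H_{wi}(x)=\int_b^xH_w(t)\frac{dt}{t-s_i}\qquad(x\in J).$$

A *hyperlogarithm of weight at most $n$* is a sum $f=\sum_{|w|\le n}f_wH_w$ with real coefficients. Its *leading part* is $\sum_{|w|=n}f_w\,w$.

**Theorem 1.** *Let $I\subset J$ be a nonempty open interval and let $n\ge2$.*

*(a) Let $x_0$ be a rational point or a finite endpoint of $J$. There are finitely many $c_j\in\mathbb Q$ and $x_j\in I\cap\mathbb Q$ such that*
$$f(x_0)=\sum_jc_jf(x_j)$$
*for every hyperlogarithm $f$ of weight at most $n$ with a finite limit at $x_0$.*

*(b) Let $\xi=\sum\xi_w\,w$ be a homogeneous Lie polynomial of degree $n$ over $\mathbb Q$. There are finitely many $c_j\in\mathbb Q$ and $x_j\in I\cap\mathbb Q$ such that*
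$$\zeta(n)\sum_{|w|=n}f_w\xi_w=\sum_jc_jf(x_j)$$
*for every hyperlogarithm $f$ of weight at most $n$.*

The content of the theorem is that the $c_j$ are rational. The proof is unconditional and has three stages.

1. Count values of linear forms that are products of many primes, some of them prescribed (Section 2).
2. Deduce that continuous functions and prime exponents are related only through logarithms (Section 3).
3. Determine the span of the motivic hyperlogarithm values (Section 4).

Section 5 collects the results, including Theorem 1 and the identities (1)–(3).

## 2. Linear Forms and Products of Many Primes

Let $q_0$ be a common denominator of the $s_i$. For $y=(y_1,y_2)$ put
$$L_0(y)=q_0y_2,\qquad L_i(y)=\pm q_0(y_1-s_iy_2),$$
with signs such that $L_i/L_0=|x-s_i|$ when $x=y_1/y_2\in J$. All $L_i(y)$ are positive exactly when $y_2>0$ and $x\in J$. Write $L=(L_0,\dots,L_m)$ and $W=m!\prod_{i<j}|\det(L_i,L_j)|$.

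A vector $A=(A_0,\dots,A_m)$ of positive integers is *admissible* if for each prime $p$ some $y\in\mathbb Z_p^2$ satisfies $\operatorname{ord}_pL_i(y)=\operatorname{ord}_pA_i$ for all $i$.

We first need two estimates for Gowers norms. Let $M$ be prime and $G=\mathbb Z/M\mathbb Z$. Functions on $\mathbb Z$ are taken to be zero at non-integers, and those supported in $[1,M)$ are also viewed on $G$. For real $F$ and probability measures $\mu_j$ on $G$ put
$$[F]_{\mu_1,\dots,\mu_s}=\mathbb E_{x\in G}\,\mathbb E_{h_j^0,h_j^1\sim\mu_j}\prod_{\omega\in\{0,1\}^s}F\Big(x+\sum_jh_j^{\omega_j}\Big)\ge0.$$
We abbreviate $s$ copies of $\mu$ by $\mu\times s$. For uniform measures this quantity is $\|F\|_{U^s}^{2^s}$.

If the $h_j$ are independent, $|b_j|\le1$, and $b_j$ does not depend on $h_j$, repeated use of Cauchy–Schwarz gives
$$\Big|\mathbb E\,F(h_1,\dots,h_s)\prod_{j=1}^sb_j\Big|^{2^s}\le\mathbb E\prod_\omega F(h_1^{\omega_1},\dots,h_s^{\omega_s}).\tag{4}$$

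We also use the main theorem of Manners [Man]. Let $\psi_1,\dots,\psi_k$ be integer linear forms, with coefficients bounded by $C$, whose $d$-th powers are linearly independent modulo $M$. Then complex functions $f_i$ on $G$ bounded by $1$ satisfy
$$\Big|\mathbb E\prod_i f_i(\psi_i)\Big|\le\min_i\|f_i\|_{U^d}^{\varepsilon},\qquad\text{with }1/\varepsilon\le(\log10C)^{O_k(1)}.$$
This lets us lower the degree of a Gowers norm, in the spirit of [P].

**Lemma 2.** *Let $d\ge2$, $P\ge3$ and $M>(2P)^d$. Let $\mathcal K\subset[P,2P]$ be a nonempty set of integers, and let $\gamma:\mathbb Z\to[-1,1]$ be supported in $\mathcal J=[1,M/2P)\cap\mathbb Z$. If $F(a)=P\,\mathbb E_{k\in\mathcal K}\gamma(a/k)$ is bounded by $1$, then*
$$\|F\|_{U^{d+1}}^{2^{d+3}}\ll|\mathcal K|^{-1}+(P\log M)^2\|F\|_{U^d}^{\varepsilon},\qquad\varepsilon=(\log P)^{-C_d}.$$

*Proof.* For $h\in G^d$ put $F_h(x)=\prod_{\omega\in\{0,1\}^d\setminus\{0\}}F(x+\omega\cdot h)$ and $c_h=\mathbb E_xF(x)F_h(x)$. With $D=\mathbb E_hc_hF_h$ we have
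$$\|F\|_{U^{d+1}}^{2^{d+1}}=\mathbb E_xF(x)D(x)\le\mathbb E_{x\in\mathcal J}|\mathbb E_kD(kx)|.$$
The square of this is at most $\mathbb E_{k',h,h'}c_hc_{h'}\,\mathbb E_k\mathbb E_{x\in\mathcal J}F_h(kx)F_{h'}(k'x)$. Another use of Cauchy–Schwarz gives
$$\|F\|_{U^{d+1}}^{2^{d+3}}\le\mathbb E_{k,l,k'\in\mathcal K}\,\mathbb E_{h,h'}\,\mathbb E_{x,y\in\mathcal J}F_h(kx)F_{h'}(k'x)F_h(ly)F_{h'}(k'y).$$
The terms with $k=l$ contribute at most $|\mathcal K|^{-1}$.

For $k\ne l$ we claim that the $d$-th powers of the forms
$$kx+\omega\cdot h,\quad k'x+\omega\cdot h',\quad ly+\omega\cdot h,\quad k'y+\omega\cdot h'\qquad(\omega\ne0)$$
are independent modulo $M$. In a linear relation, let $\alpha_\omega$ be the coefficients of the first family. For $\emptyset\ne R\subsetneq\{1,\dots,d\}$, the monomial $x^{d-|R|}\prod_{j\in R}h_j$ gives $\sum_{\omega\supset R}\alpha_\omega=0$. Hence $\alpha_\omega=(-1)^{d-|\omega|}\alpha$ for some $\alpha$, and this family contributes
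$$\alpha\big(d!\,h_1\cdots h_d-(-kx)^d\big).$$
The other families contribute likewise, with constants $\beta,\alpha',\beta'$. Comparing coefficients gives $\alpha'=-\alpha$, $\beta'=-\beta$ and $\alpha k^d=-\beta k'^d=\alpha l^d$. So all four constants vanish, which proves the claim.

Now expand $1_{\mathcal J}(x)1_{\mathcal J}(y)$ in characters, at a cost of $O((P\log M)^2)$. Since $kx=(kx+h_1)+(kx+h_2)-(kx+h_1+h_2)$, and similarly for $ly$, the characters can be absorbed into the first and third families. Manners's theorem finishes the proof. ∎

The next lemma is a concatenation estimate of the kind introduced in [TZ]. Its proof follows the method of [KKL].

**Lemma 3.** *Let $|F|\le1$, and let $\mu^1,\dots,\mu^R$ satisfy $\mu^r*\mu^{r'}\le B/M$ pointwise for $r\ne r'$. With $t_s=3\cdot2^{s-1}-1$ and some $c=c(s)\in(0,1]$,*
$$\mathbb E_r[F]_{\mu^r\times s}\ll_{s,B}\big(\|F\|_{U^{t_s}}^{2^{t_s}}+1/R\big)^c.$$

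*Proof.* Write $[F]_{\mu^r\times s}=\mathbb E_xF(x)D_r(x)$, where
$$D_r(x)=\mathbb E\prod_{\omega\ne0}F\Big(x+\sum_j\omega_j(h_j^1-h_j^0)\Big).$$
The square of the left side of the lemma is at most $\mathbb E_{r,r',x}D_r(x)D_{r'}(x)$. Call the variables of the second factor $k_j^0,k_j^1$, and shift $x$ by $\sum_{j<s}(h_j^0+k_j^0)$. Every factor except the two with $\omega=(0,\dots,0,1)$ is then independent of some $h_j^0$ or $k_j^0$ with $j<s$.

Those two factors form a translate of $F^g=F(\cdot)F(\cdot+g)$, where $g=k_s^1+h_s^0-k_s^0-h_s^1$. For $r\ne r'$ the law of $g$ is at most $B/M$. For $s=1$ we obtain the bound $1/R+B\|F\|_{U^2}^2$. For $s\ge2$, (4) gives
$$\big(\mathbb E_r[F]_{\mu^r\times s}\big)^{2^{2s-1}}\le1/R+B\,\mathbb E_{r,r'}\mathbb E_{g\in G}[F^g]_{\mu^r\times(s-1),\,\mu^{r'}\times(s-1)}.$$
Fix $g$, $r'$ and the shifts drawn from $\mu^{r'}$. Induction and Jensen's inequality replace $\mu^r\times(s-1)$ by $t_{s-1}$ uniform measures. Then do the same for $r'$. Together with $g$, this gives $2t_{s-1}+1=t_s$ uniform directions. ∎

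We now choose the primes. Let $Y$ be large, $\ell=\log\log Y$ and $t=t_m$. For $0\le d<t$ put $P_d=\exp(\ell^{\nu_d})$, where
$$\nu_{t-1}=2,\qquad\nu_{d-1}=(C_d+2)\nu_d\quad(2\le d<t),\qquad\nu_0=\nu_1+1.$$
For $0\le i\le m$ and $1\le d<t$, let $\mathcal K_{i,d}$ be the set of primes in $[e^iP_d,(1+1/\ell)e^iP_d]$. By the prime number theorem, $|\mathcal K_{i,d}|\ge P_d/\log Y$. Let $\mathcal P_i$ be the set of primes in $(Y_i,eY_i]$, where $Y_i=e^{-i(t-1)}Y$. All these sets are disjoint.

An *atom* is a vector $a=(a_0,\dots,a_m)$ with
$$a_i=p_i\prod_{d=1}^{t-1}k_{i,d},\qquad p_i\in\mathcal P_i,\quad k_{i,d}\in\mathcal K_{i,d}.$$
Its *position* $\tau\in[0,1]^{m+1}$ is given by $\tau_i=\log(p_i/Y_i)$. With $Z=YP_1\cdots P_{t-1}$ we have $\log a_i=\log Z+\tau_i+o(1)$. In a *random atom* the primes are independent, each $k_{i,d}$ is uniform, and $p_i$ has probability proportional to $(\log p_i)/p_i$. Products, quotients and logarithms of vectors are taken coordinatewise.

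**Proposition 4.** *Let $A$ be admissible. There are a constant $\mathfrak S>0$, a sequence $Y\to\infty$, and sets $\mathcal B$ of at most $\exp(\ell^{3/2})$ primes with the following property. Call an atom* good *if it has no prime factor in $\mathcal B$.*

*Fix $h\ge1$, $K\ge10(m+1)h$ and a continuous function $\Theta$ of $h+K$ positions, and put $X=Z^{h+K}$. Let $a^1,\dots,a^h$ be good atoms and $a^{h+1},\dots,a^{h+K}$ independent random atoms. Let $\mathcal E$ be the event that all atoms are good and $Aa^1\cdots a^{h+K}\in L(\mathbb Z^2)$. Then, uniformly in $a^1,\dots,a^h$,*
$$X^{m-1}\,\mathbb E\big[\Theta(\tau^1,\dots,\tau^{h+K})1_{\mathcal E}\big]=\mathfrak S\int_{L(y)>0}\widetilde\Theta\Big(\log\frac{L(y)}A\Big)\frac{dy}{\prod_iL_i(y)}+o(1).\tag{5}$$
*Here $\widetilde\Theta(\sigma)=\int\Theta\,d\tau^{h+1}\cdots d\tau^{h+K-1}$ is the integral over the fibre $\tau^1+\dots+\tau^{h+K}=\sigma$.*

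*Proof.* We avoid exceptional zeros as in [Mai]. By Page's theorem, the $L$-functions of the primitive real characters of conductor at most $Q$ have at most one real zero above $1-c/\log Q$. If that zero exceeds $1-c/(2\log Q)$, enlarge $Q$ until equality holds. By uniqueness, there are thus arbitrarily large $Q$ with no real zero above $1-c/(2\log Q)$. Define $Y$ by $Q=\exp\sqrt{\log Y}$. The prime number theorem in progressions then holds at size $Y$, for all moduli up to $P_0$, with error $O(Ye^{-c'\sqrt{\log Y}})$ [D, Ch. 14, 20].

By the Stone–Weierstrass theorem and positivity, it suffices to treat monomials $\Theta$ in the random positions, including $\Theta=1$. This leaves countably many triples $(h,K,\Theta)$. For each we find $(\log Y)^{O(1)}$ primes such that (5) holds whenever $\mathcal B$ contains them and $|\mathcal B|\le\exp(\ell^{3/2})$. A diagonal argument then gives one $\mathcal B$. Write $\Theta=\prod_i\Theta_i$, where $\Theta_i$ involves only $i$-th coordinates.

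*Step 1: a model.* Put $N=Z^K$, $D_i=A_ia_i^1\cdots a_i^h$ and $D=\prod_iD_i$. Write $a_i^{h+1}\cdots a_i^{h+K}=\kappa_ib_i$, where $b_i$ is the product of the $K$ primes from $\mathcal P_i$. Thus $\kappa_i=(1+o(1))N/Y_i^K$.

Let $\eta_i$ be the density of the image of $\Theta_i\,d\tau$ under the sum map $[0,1]^K\to\mathbb R$. It is Lipschitz, since $K\ge2$. Call a positive integer *rough* if it has no prime factor up to $P_0$, and put $\varpi=\prod_{p\le P_0}(1-1/p)$. Define
$$\beta_i(r)=\mathbb E[\Theta_i1_{b_i=r}],\qquad\beta_i^\sharp(r)=\frac{1_{r\text{ rough}}}{\varpi r}\,\eta_i\big(\log(r/Y_i^K)\big),$$
$$f_i(a)=N\,\mathbb E\,\beta_i(a/\kappa_i),\qquad f_i^\sharp(a)=N\,\mathbb E\,\beta_i^\sharp(a/\kappa_i).$$
Both $f_i$ and $f_i^\sharp$ are supported on $a\asymp N$. They are bounded by $(\log Y)^{O(1)}$, because only one value of $\kappa_i$ makes $a/\kappa_i$ rough. If we do not require the random atoms to be good, the left side of (5) is
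$$X^{m-1}N^{-m-1}\sum_{y\in\mathbb Z^2}\prod_if_i(L_i(y)/D_i).\tag{6}$$
The prefactor is $\asymp D/X^2$, so errors $o(X^2/D)$ in the sum are negligible.

On every finite progression of modulus $q\le P_0$ we have
$$\sum_r(\beta_i-\beta_i^\sharp)(r)\ll e^{-c\sqrt{\log Y}}.\tag{7}$$
Indeed, both sums vanish on non-reduced classes. On a reduced class both equal $\varphi(q)^{-1}\int\eta_i$, taken over the corresponding interval, up to this error. For $\beta_i$, apply the prime number theorem in progressions to one prime at a time. For $\beta_i^\sharp$, use the fundamental lemma of the sieve [IK, Ch. 6] and partial summation.

*Step 2: uniformity.* Take a prime $M\asymp N$ exceeding a sufficiently large multiple of $N$. Let $F_i=(f_i-f_i^\sharp)/(\log Y)^C$, with $C$ large. Singling out one factor $k\in\mathcal K_{i,d}$ of $\kappa_i$ writes $F_i$ in the form required by Lemma 2, with $P=e^iP_d$. This works for every $1\le d<t$. The function $\gamma$ is bounded by $1$, again because only one value of $\kappa_i/k$ contributes to each of its values.

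Given $\theta\in\mathbb R$, choose a reduced fraction $r/q$ with $q\le N/P_1$ and $|\theta-r/q|\le P_1/(qN)$. If $q>P_1$, the representation with $d=1$ and Vinogradov's bilinear estimate [IK, Ch. 13] give
$$\sum_aF_i(a)e^{2\pi\sqrt{-1}\,a\theta}\ll N\Big(\frac1{P_1}+\frac{P_1}N+\frac1q+\frac qN\Big)^{1/2}(\log Y)^{O(1)}\ll NP_1^{-1/3}.$$
If $q\le P_1$, the last bound follows by fixing $\kappa_i$ and using (7) with partial summation. Hence $\|F_i\|_{U^2}\le P_1^{-c}$.

Suppose that $\|F_i\|_{U^d}\le P_{d-1}^{-c}$. By the choice of $\nu_{d-1}$, the second term in Lemma 2 is at most $\exp(O(\ell^{\nu_d})-c'\ell^{2\nu_d})$. Therefore $\|F_i\|_{U^{d+1}}\le P_d^{-c''}$. By induction,
$$\|F_i\|_{U^t}\le\exp(-c\ell^2).\tag{8}$$

*Step 3: passing to the model.* Replace the $f_i$ in (6) by the $f_i^\sharp$ one at a time. Consider the error in which $f_i-f_i^\sharp$ occurs. Its summand is supported on points $|y|\ll X$ of the lattice
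$$\mathcal L=\{y:D_j\mid L_j(y)\text{ for all }j\}\supset D\mathbb Z^2.$$
Nonzero vectors of $\mathcal L\cap\ker L_i$ have length $\gg D/D_i$. Hence each value of $L_i(y)/D_i$ is taken by $O(XD_i/D)$ such points.

For $j\ne i$ choose $e_j\in\mathbb Z^2$ with $L_j(e_j)=0$ and $L_i(e_j)=W$. Shift $y$ by $D\sum_{j\ne i}r_je_j$ and average over integers $|r_j|\le X/D$. The $j$-th factor does not depend on $r_j$. By (4), the fibre bound and Hölder's inequality, the error is
$$\ll(\log Y)^{O(1)}\frac{X^2}D\,[F_i]_{\mu\times m}^{1/2^m},\tag{9}$$
where $\mu$ is uniform on $\{rWD/D_i:|r|\le X/D\}$.

For a large constant $B$, call the tuple $(a^1,\dots,a^h)$ *exceptional* if $[F_i]_{\mu\times m}>(\log Y)^{-B}$ for some $i$. If two tuples share no prime, their steps $WD/D_i$ have bounded gcd, and both are $\asymp Z^{mh}\le N^{1/10}$. Their measures therefore satisfy $\mu*\mu'\ll1/M$.

By Lemma 3 and (8), a family of exceptional tuples no two of which share a prime has at most $(\log Y)^{O(1)}$ members. Put the primes of a maximal such family into $\mathcal B$. Then no tuple of good atoms is exceptional, and (9) is $o(X^2/D)$.

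The fibre bound also shows that a given prime $p$ occurring in a random atom contributes $\ll(\log Y)^{O(1)}X^2/(Dp)$ to the sum in (6). Such primes are at least $\exp(\ell^2)$. So requiring the random atoms to be good changes the sum by $o(X^2/D)$.

*Step 4: the main term.* Fix the $\kappa_i$. We count those $y$ for which every $L_i(y)/(D_i\kappa_i)$ is a rough integer. The local densities $\delta_p$ are as follows.

- If $p\mid W\prod A_i$, then $\delta_p$ is a constant, and it is positive by admissibility.
- If $p^e\,\|\,D_i\kappa_i/A_i$ with $e\ge1$, then $\delta_p=p^{-e}(1+O(1/p))$. There are boundedly many such primes, and they tend to infinity.
- For all other $p\le P_0$, we have $\delta_p=(1-1/p)(1-m/p)=(1-1/p)^{m+1}(1+O(p^{-2}))$.

Consequently $\varpi^{-m-1}\prod_iD_i\kappa_i\prod_p\delta_p$ tends uniformly to a constant $\mathfrak S>0$ depending only on $L$ and $A$.

The first two kinds of conditions are congruences modulo $(W\prod D_i\kappa_i)^2\le X^{1/2}$. Apply the fundamental lemma in each residue class. It shows that the counted points have density $(1+o(1))\prod\delta_p$ in each square of side $\asymp X$ inside the cone $L>0$. Their weight in the model sum is
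$$\prod_i\frac{ND_i\kappa_i}{\varpi L_i(y)}\,\eta_i\Big(\log\frac{L_i(y)}{A_iX}-\tau_i^1-\dots-\tau_i^h+o(1)\Big).$$
Passing from Riemann sums to the integral and averaging over the $\kappa_i$ gives (5). ∎

## 3. From Rational Points to Polynomial Identities

Let $V=\mathbb Q_{>0}^\times\otimes\mathbb Q$, written additively, and let $[r]\in V$ be the class of $r$. A real or vector-valued function on a $\mathbb Q$-vector space is *polynomial* if its restrictions to finite-dimensional subspaces are polynomials of bounded degree. For example, the functions $\operatorname{ord}_p$ and $\log$ are linear on $V$.

For a positive rational vector $a=(a_0,\dots,a_m)$ and a rational $x\notin S$, put
$$[a]=([a_i/a_0])_{i=1}^m\in V^m,\qquad v(x)=([\,|x-s_i|\,])_{i=1}^m\in V^m.$$
We call $[A]$ admissible when $A$ is. In particular each $v(x)$ is admissible. Write $\lambda(x)=(\log|x-s_i|)_{i=1}^m$ for real $x\in J$.

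Erdős [E] showed that sufficiently regular additive functions are multiples of the logarithm. The next theorem is a multilinear analogue.

**Theorem 5.** *Let $g:I\to\mathbb R^r$ be continuous, and suppose that no nonzero real polynomial map $Q:\mathbb R^m\to\mathbb R^r$ satisfies $g(x)\cdot Q(\lambda(x))=0$ on $I$. Let $\Phi:V^m\to\mathbb R^r$ be polynomial, with*
$$g(x)\cdot\Phi(v(x))=0\qquad\text{for all }x\in I\cap\mathbb Q.$$
*Then $\Phi$ vanishes at every admissible point.*

*Proof.* Let $\deg\Phi\le n$, and suppose that $\Phi([A])\ne0$ for some admissible $A$. Take the sequence of $Y$ and the good atoms from Proposition 4. All limits in $Y$ are taken along one nonprincipal ultrafilter.

*Step 1: a limiting polynomial.* Let $\Gamma>0$ be the maximum of $|\Phi([A]+[a^1]+\dots+[a^j])|$ over $0\le j\le n$ and all good atoms. Every iterated difference of $\Phi$ at $[A]$ in directions of good atoms is at most $2^n\Gamma$ in size. By Newton's interpolation formula,
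$$\Phi\Big([A]+\sum_jr_j[a^j]\Big)=O(\Gamma)\tag{10}$$
for good atoms $a^j$, with a constant depending only on $n$ and the rational numbers $r_j$.

Let $\mathcal T$ be the set of sequences of good atoms indexed by $Y$. Let $E$ be the $\mathbb Q$-vector space with basis $\mathcal T$, and let $E^+$ be the set of nonempty sums of basis elements. Each $e\in E$ gives a sequence $e_Y\in V^m$. Put
$$\Psi(e)=\lim\Phi([A]+e_Y)/\Gamma,\qquad\Lambda(e)=\lim\log e_Y\in\mathbb R^m.$$
Then $\Lambda$ is $\mathbb Q$-linear and $\Psi$ is polynomial. Choosing atoms that attain $\Gamma$ shows that $\Psi\ne0$.

A random atom is good with probability $1-o(1)$, so every point of $[0,1]^{m+1}$ is a limit of positions of good atoms. Hence $\Lambda(\mathcal T)$ contains a neighbourhood of $0$, and $\Lambda(E^+)=\mathbb R^m$. We will show that, for $e\in E$ and $x_0\in I$,
$$\log[A]+\Lambda(e)=\lambda(x_0)\quad\Longrightarrow\quad g(x_0)\cdot\Psi(e)=0.\tag{11}$$

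*Step 2: proof of (11) on $E^+$.* Let $e=a^1+\dots+a^h$ and $v=[A]+e_Y$. We complete $v$ to a point $v(x)$ by adding $k$ blocks of random atoms, and then extrapolate to $k=0$.

Put $u=10(m+1)(h+n)+n$ and $\sigma^*=(u/2,\dots,u/2)$. Let $\rho_j$ be the density of the sum of $j$ independent uniform points of $[0,1]^{m+1}$. It is Lipschitz for $j\ge2$, and $\rho_u(\sigma^*)>0$. For small $\varepsilon>0$, let $\psi\ge0$ be continuous, positive at $\sigma^*$, and supported within $\varepsilon$ of $\sigma^*$.

For $1\le k\le n+1$ take $k$ blocks of $u$ independent random atoms. Let $\sigma_j$ be the sum of the positions in block $j$. Weight the distribution by $\Theta1_{\mathcal E}$, where $\Theta=\prod_j\psi(\sigma_j)$, and normalize. Write $\mathbb E'$ for the resulting expectation.

Let $R$ index at most $n$ of the random atoms. Let $R_j$ be its part in block $j$, and let $\tau(R_j)$ be the sum of the positions in that part. Apply Proposition 4 with the atoms in $R$ added to the fixed ones. Then
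$$\widetilde\Theta(\sigma)=\int_{\sigma_1+\dots+\sigma_k=\sigma-\tau^1-\dots-\tau^h}\ \prod_j\psi(\sigma_j)\,\rho_{u-|R_j|}\big(\sigma_j-\tau(R_j)\big).$$
For $R=\emptyset$ this function is continuous, and it is positive at $\tau^1+\dots+\tau^h+k\sigma^*$. By the hypothesis of (11), the limit of that point has the form $\log(L(y)/A)$ with $y$ real. So the right side of (5) has a positive limit, and the normalization is possible.

Divide (5) for $R$ by (5) for $\emptyset$. Relative to independent random atoms, the law of the atoms in $R$ has density
$$p_R=1_{R\text{ good}}\prod_j\frac{\rho_{u-|R_j|}(\sigma^*-\tau(R_j))}{\rho_u(\sigma^*)},$$
up to a uniform error $O(\varepsilon)+o(1)$.

Let $\partial_R$ be the iterated difference in the directions of the atoms in $R$. Adding all $ku$ random atoms $a$, we have
$$\Phi\Big(v+\sum_a[a]\Big)=\sum_{|R|\le n}\partial_R\Phi(v).$$
For good atoms each term is $O(\Gamma)$ by (10). Therefore
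$$\mathbb E'\,\Phi\Big(v+\sum_a[a]\Big)=F(k)+(O(\varepsilon)+o(1))\Gamma,\qquad F(k)=\sum_{|R|\le n}\mathbb E[p_R\,\partial_R\Phi(v)].$$
Blocks that do not meet $R$ contribute the factor $1$ to $p_R$. Grouping the sets $R$ by the blocks they meet gives $F(k)=\sum_{j=0}^n\binom kjF_j$. Here the $F_j$ are independent of $k$ and $\varepsilon$, and $F_0=\Phi(v)$.

On the support of $\mathbb E'$ we have $v+\sum_a[a]=v(x)$ for some $x\in J\cap\mathbb Q$ with $\lambda(x)=\lambda(x_0)+O(\varepsilon)+o(1)$. Thus $x$ is close to $x_0$, so it lies in $I$ and $g(x)\cdot\Phi(v(x))=0$. Use the continuity of $g$ and (10), and let $\varepsilon\to0$ after $Y\to\infty$. This gives
$$\lim g(x_0)\cdot F(k)/\Gamma=0\qquad(1\le k\le n+1).$$
Since $F$ has degree at most $n$, the same holds for $k=0$. This is (11).

*Step 3: proof of (11) on $E$.* Given $e\in E$, choose $e^+\in E^+$ with $\Lambda(e^+)=\Lambda(e)$. Choose an integer $q\ge1$ such that $q(e-e^+)$ has integer coordinates. Since $\Lambda(E^+)=\mathbb R^m$, any element of $E^+$ can be enlarged to one in $\ker\Lambda$. So we can write $q(e-e^+)=e'-e''$ with $e',e''\in E^+\cap\ker\Lambda$.

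By Step 2, the polynomial $g(x_0)\cdot\Psi(e^++k'e'+k''e'')$ vanishes for all integers $k',k''\ge0$. It therefore vanishes at $(k',k'')=(1/q,-1/q)$, which proves (11).

*Step 4: the contradiction.* Among the nonzero iterated differences of $\Psi$ in directions from $\ker\Lambda$, take one of maximal order, possibly $\Psi$ itself. It still satisfies (11), and it is invariant under $\ker\Lambda$. So it equals $Q\circ\Lambda$, where $Q\ne0$ is polynomial on the $\mathbb Q$-vector space $\mathbb R^m$.

By (10), $Q$ is bounded on $\Lambda(\mathcal T)$, hence near $0$. Its top-order differences form a multiadditive map that is bounded near $0$, and so $\mathbb R$-multilinear. Subtracting the top-degree part and repeating shows that $Q$ is an ordinary real polynomial. Now (11) says that $g(x)\cdot Q(\lambda(x)-\log[A])=0$ on $I$, contrary to the hypothesis. ∎

## 4. Relations between Motivic Hyperlogarithms

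We use standard facts about mixed Tate motives over $\mathbb Q$ [DG, G, B1, B2]. The real effective motivic periods form a graded $\mathbb Q$-algebra $\mathcal H$. It has a period homomorphism $\operatorname{per}:\mathcal H\to\mathbb R$, a graded projection $\pi$ onto the motivic Hopf algebra $\mathcal A$, and a coaction $\mathcal H\to\mathcal H\otimes\mathcal A$. Let $\Delta'$ be the part of the coaction in which both factors have positive weight.

**(M1)** We have $\mathcal H_0=\mathbb Q$ and $\mathcal H_1=V$, with $\operatorname{per}=\log$ on $V$.

**(M2)** For $r\ge2$, the kernel of $\Delta'$ on $\mathcal H_r$ is $\mathbb Q\,\zeta^{\mathfrak m}(r)$, and $\operatorname{per}\zeta^{\mathfrak m}(r)=\zeta(r)$. This follows from the comodule isomorphism $\mathcal H\cong\mathcal A\otimes\mathbb Q[\zeta^{\mathfrak m}(2)]$ and Borel's computation of $K_{2r-1}(\mathbb Q)\otimes\mathbb Q$.

**(M3)** Let $x$ be a rational point of $J$, or the inward unit tangent vector at a finite endpoint. The real path from $b$ to $x$ defines elements $H^{\mathfrak m}_w(x)\in\mathcal H_{|w|}$. Their periods are the $H_w(x)$, shuffle-regularized at an endpoint. Goncharov's coaction formula, followed by composition of paths at $b$, shows that $z_w=H_w^{\mathfrak m}(x)$ satisfies
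$$\Delta'z_w=\sum_{\substack{0<|u|<|w|\\|u|+|u'|\le|w|}}z_u\otimes\gamma_{w,u,u'}\,\pi(z_{u'}),\tag{12}$$
with constants $\gamma_{w,u,u'}\in\mathcal A_{|w|-|u|-|u'|}$ independent of $x$.

Fix $n\ge2$. A *formal point* is a family $z=(z_w)\in\bigoplus_{|w|\le n}\mathcal H_{|w|}$ with $z_\emptyset=1$ that satisfies three conditions.

1. Equation (12) holds for all $|w|\le n$.
2. The numbers $\operatorname{per}z_w$ satisfy the shuffle relations up to weight $n$.
3. Every polynomial function on $V^m$ that vanishes at all admissible points also vanishes at $v(z)=v(b)+(z_1,\dots,z_m)$.

For $x\in J\cap\mathbb Q$, the family $H^{\mathfrak m}(x)=(H_w^{\mathfrak m}(x))_{|w|\le n}$ is a formal point, with $v(z)=v(x)$. The definition is modelled on Kim's Selmer schemes [K], with local conditions as in [BD].

Let $\mathcal R$ be the algebra of real functions on formal points generated by the $\operatorname{per}z_w$ and the polynomial functions of $v(z)$.

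**Lemma 6.** *Let $w_1,\dots,w_k$ have length at most $n$, and let $\phi:\bigotimes_j\mathcal H_{|w_j|}\to\mathbb R$ be $\mathbb Q$-linear. Then $z\mapsto\phi(z_{w_1}\otimes\dots\otimes z_{w_k})$ lies in $\mathcal R$.*

*Proof.* We use induction on $\sum|w_j|^2$. If all $|w_j|\le1$, the function is polynomial in $v(z)$. Otherwise we may assume $r=|w_1|\ge2$. Put
$$\phi'(y)=\phi(\zeta^{\mathfrak m}(r)\otimes y)/\zeta(r).$$
By (M2), $\phi-\operatorname{per}\otimes\,\phi'$ vanishes on the kernel of $\Delta'\otimes\mathrm{id}$. Hence
$$\phi=\operatorname{per}\otimes\,\phi'+\phi''\circ(\Delta'\otimes\mathrm{id})$$
for some $\mathbb Q$-linear $\phi''$. The first term is covered by induction. In the second, (12) replaces $w_1$ by two words with $|u|^2+|u'|^2<r^2$, so induction applies again. ∎

**Theorem 7.** *Every polynomial function on $\bigoplus_{|w|\le n}\mathcal H_{|w|}$ that vanishes at $H^{\mathfrak m}(x)$ for all $x\in I\cap\mathbb Q$ vanishes at all formal points. In particular, these families $H^{\mathfrak m}(x)$ have the same $\mathbb Q$-span as the formal points.*

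*Proof.* By polarization and Lemma 6, the function restricts to an element of $\mathcal R$. The shuffle algebra is a polynomial algebra on the Lyndon words [R, Ch. 6]. For single letters, $\operatorname{per}z_i$ is an affine function of $v(z)$. So on formal points our function has the form
$$\sum_\nu g_\nu(z)\,\Phi_\nu(v(z)).$$
Here the $\Phi_\nu$ are polynomial, and the $g_\nu$ are distinct monomials in the $\operatorname{per}z_w$ for Lyndon words $w$ of length at least $2$.

The functions $H_w$ are linearly independent on $I$ [C]. So those indexed by Lyndon words, including the single letters, are algebraically independent. The corresponding functions $g_\nu$ on $I$ therefore satisfy the hypothesis of Theorem 5. Each $\Phi_\nu$ thus vanishes at the admissible points, and by condition 3 at every $v(z)$. The statement about spans follows by applying this to linear functions. ∎

## 5. Results

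**Proof of Theorem 1.** By Theorem 7, every formal point equals a finite sum $\sum c_jH^{\mathfrak m}(x_j)$ with $c_j\in\mathbb Q$ and $x_j\in I\cap\mathbb Q$. It remains to choose suitable formal points and apply $\operatorname{per}$.

For (a), take $z=H^{\mathfrak m}(x_0)$. At an endpoint, the regularized value of $f$ equals its limit whenever that limit is finite. Only condition 3 at an endpoint, say $s_1$, needs proof. There
$$v(z)=\big(0,[\,|s_1-s_2|\,],\dots,[\,|s_1-s_m|\,]\big).$$
Choose $y',y''\in\mathbb Z^2$ with $L_1(y')=0$ and $L_0(y')=L_1(y'')=W$. Put $A_1=W^{r+1}$. For $j\ne1$ put $A_j=|L_j(y')|$, which divides $W^2$.

For $r\ge3$ this vector is admissible. At $p\mid W$ use $y'+W^ry''$. At any other $p$, there are $(p-1)(p-m)>0$ classes modulo $p$ on which no form vanishes. Since $[A]=v(z)+r([W],0,\dots,0)$, a polynomial that vanishes at all these points also vanishes at $v(z)$.

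For (b), put $z_w=0$ for $0<|w|<n$, and $z_w=\xi_w\zeta^{\mathfrak m}(n)$ for $|w|=n$. Both sides of (12) vanish. The shuffle relations hold because Lie polynomials are orthogonal to shuffles of nonempty words [R, Ch. 3]. Finally, $v(z)=v(b)$. Thus $z$ is a formal point, and subtracting $H^{\mathfrak m}(b)=(1,0,\dots,0)$ proves (b). ∎

We turn to the nested inverse binomial sums
$$B_{a_1,\dots,a_r}(x)=\sum_{k_1>\dots>k_r\ge1}\frac{x^{k_1}}{\binom{2k_1}{k_1}k_1^{a_1}\cdots k_r^{a_r}}\qquad(|x|<4).$$

**Theorem 8.** *Let $a_1\ge2$ and $a_2,\dots,a_r\ge1$ have sum $n$. Exclude the case in which $a_1=2$, $n$ is even, and $(a_2,\dots,a_r)$ is a palindrome, possibly empty. For every $\varepsilon>0$ there are finitely many $c_j\in\mathbb Q$ and $x_j\in(-\varepsilon,0)\cap\mathbb Q$ with*
$$\zeta(n)=\sum_jc_jB_{a_1,\dots,a_r}(x_j).$$

*Proof.* We first recall the integral representation; compare [Ab, KWY]. The numbers $t_k=1/(k\binom{2k}k)$ satisfy $(4k+2)t_{k+1}=kt_k$. With $B_\emptyset=1$, comparison of coefficients gives, for any index $\mathbf a$,
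$$xB'_{k+1,\mathbf a}=B_{k,\mathbf a},\qquad(4-x)B'_{1,\mathbf a}-\frac2xB_{1,\mathbf a}=B_{\mathbf a}.$$
Substitute $x=2-y-1/y$ with $0<y<1$. Put $C_{\mathbf a}=\frac{1+y}{1-y}B_{1,\mathbf a}$ and
$$\alpha=\frac{dy}y,\qquad\beta=\frac{2\,dy}{y-1}-\frac{dy}y,\qquad\gamma=\frac{2\,dy}{y+1}-\frac{dy}y.$$
The equations become
$$dC_{\mathbf a}=B_{\mathbf a}\alpha,\qquad dC_{1,\mathbf a}=-C_{\mathbf a}\gamma,\qquad dB_{2,\mathbf a}=-C_{\mathbf a}\alpha,\qquad dB_{k+1,\mathbf a}=B_{k,\mathbf a}\beta\quad(k\ge2).$$
So $B_{a_1,\dots,a_r}$ continues to a hyperlogarithm of weight $n$ in $y$, with $S=\{-1,0,1\}$ and $J=(0,1)$. In the basis $\alpha,\beta,\gamma$, its leading part is the single word
$$\pm\,\alpha\,T(a_r)\cdots T(a_2)\,\alpha\beta^{a_1-2},\qquad T(1)=\gamma,\quad T(k)=\alpha\beta^{k-2}\alpha\quad(k\ge2).$$

By the theorem of Duchamp and Thibon [DT], a word of length at least $2$ occurs in some Lie polynomial unless it is a power of one letter or a palindrome of even length. If $a_1\ge3$, our word has different first and last letters. If $a_1=2$, it is a palindrome exactly when $(a_2,\dots,a_r)$ is, and it is a power of one letter only when all $a_i=2$.

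So outside the excluded case, the word occurs in a Lie polynomial. Rational linear changes of letters preserve Lie polynomials. Now apply Theorem 1(b) on an interval close to $y=1$. ∎

The indices $(n)$ and $(n-1,1)$ give (1) and (2).

**Example.** For $n=3$ write $\langle x\rangle=-B_3(-x)$. Solve $\sum c_j[y_j]\otimes[y_j]\otimes[-x_j]=0$, with $y_j$ and $1-y_j$ composed of the primes $2,3,5$. One solution gives
$$\begin{aligned}
&20\langle\tfrac12\rangle+9\langle\tfrac43\rangle-36\langle\tfrac16\rangle-\tfrac72\langle\tfrac94\rangle-18\langle\tfrac1{12}\rangle+6\langle\tfrac1{72}\rangle+21\langle\tfrac1{20}\rangle-2\langle\tfrac{16}5\rangle-18\langle\tfrac4{15}\rangle\\
&\quad+6\langle\tfrac9{10}\rangle+9\langle\tfrac9{40}\rangle-3\langle\tfrac{16}{45}\rangle-\tfrac34\langle\tfrac{81}{400}\rangle+\tfrac32\langle\tfrac{256}{225}\rangle+\langle\tfrac4{675}\rangle-\langle\tfrac9{16000}\rangle,
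\end{aligned}$$
which agrees with $2\zeta(3)$ to seven decimal places. This numerical illustration is not used in any proof.

Part (a) of Theorem 1 gives identities that hold for whole families at once.

**Theorem 9.** *For every $n\ge2$ and $0<\varepsilon<1$ there are finitely many $c_j\in\mathbb Q$ and $x_j\in(0,\varepsilon)\cap\mathbb Q$ such that*
$$\sum_{k_1>\dots>k_r\ge1}\frac{\epsilon_1^{k_1}\cdots\epsilon_r^{k_r}}{k_1^{a_1}\cdots k_r^{a_r}}=\sum_jc_j\sum_{k_1>\dots>k_r\ge1}x_j^{k_1}\frac{\epsilon_1^{k_1}\cdots\epsilon_r^{k_r}}{k_1^{a_1}\cdots k_r^{a_r}}$$
*simultaneously for all signs $\epsilon_i=\pm1$ and all positive integers $a_i$ with $\sum a_i\le n$ and $(a_1,\epsilon_1)\ne(1,1)$.*

*Proof.* The inner series on the right are hyperlogarithms on $(0,1)$ for $S=\{-1,0,1\}$. By Abel's theorem, their limits at $1$ are the sums on the left. Apply Theorem 1(a) with $x_0=1$ and $I=(0,\varepsilon)$. ∎

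Taking all signs positive gives (3). In the same way, Theorem 1(a) at $y=\frac12$ gives one formula $B_{\mathbf a}(-\frac12)=\sum c_jB_{\mathbf a}(x_j)$, with arbitrarily small rational $x_j$, for all indices of weight at most $n$ with $a_1\ge2$.

These are existence theorems, and the proof gives no bound for the number of terms. It also uses the rationality of the singularities, so it does not cover the cyclotomic letters of order greater than two considered in [Ab].

## References

[Ab] J. Ablinger, Discovering and proving infinite binomial sums identities, *Exp. Math.* 26 (2017).

[Ak] P. Akhilesh, Multiple zeta values and multiple Apéry-like sums, *J. Number Theory* 226 (2021).

[AG] G. Almkvist, A. Granville, Borwein and Bradley's Apéry-like formulae for $\zeta(4n+3)$, *Exp. Math.* 8 (1999).

[Au] K. C. Au, Wilf–Zeilberger seeds and non-trivial hypergeometric identities, arXiv:2312.14051.

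[BaB] D. H. Bailey, D. J. Broadhurst, A seventeenth-order polylogarithm ladder, arXiv:math/9906134.

[BD] L. A. Betts, N. Dogra, The local theory of unipotent Kummer maps and refined Selmer schemes, arXiv:1909.05734.

[BB] J. Borwein, D. Bradley, Empirically determined Apéry-like formulae for $\zeta(4n+3)$, *Exp. Math.* 6 (1997).

[B1] F. Brown, Notes on motivic periods, arXiv:1512.06410.

[B2] F. Brown, Integral points on curves, the unit equation, and motivic periods, arXiv:1704.00555.

[C] K.-T. Chen, Iterated path integrals, *Bull. Amer. Math. Soc.* 83 (1977).

[D] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

[DG] P. Deligne, A. B. Goncharov, Groupes fondamentaux motiviques de Tate mixte, *Ann. Sci. École Norm. Sup.* 38 (2005).

[DT] G. Duchamp, J.-Y. Thibon, Le support de l'algèbre de Lie libre, *Discrete Math.* 76 (1989).

[E] P. Erdős, On the distribution function of additive functions, *Ann. of Math.* 47 (1946).

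[G] A. B. Goncharov, Galois symmetries of fundamental groupoids and noncommutative geometry, *Duke Math. J.* 128 (2005).

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.

[KWY] M. Yu. Kalmykov, B. F. L. Ward, S. A. Yost, Multiple (inverse) binomial sums of arbitrary weight and depth and the all-order $\varepsilon$-expansion of generalized hypergeometric functions with one half-integer value of parameter, *JHEP* 10 (2007), 048.

[K] M. Kim, The motivic fundamental group of $\mathbf P^1\setminus\{0,1,\infty\}$ and the theorem of Siegel, *Invent. Math.* 161 (2005).

[KKL] N. Kravitz, B. Kuca, J. Leng, Quantitative concatenation for polynomial box norms, arXiv:2407.08636.

[KRS] A. Kupers, D. Rudenko, I. Sierra, Mixed Tate motives over number fields, arXiv:2608.26392.

[Mai] H. Maier, Chains of large gaps between consecutive primes, *Adv. Math.* 39 (1981).

[Man] F. Manners, True complexity and iterated Cauchy–Schwarz, arXiv:2109.05731.

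[P] S. Peluse, On the polynomial Szemerédi theorem in finite fields, *Duke Math. J.* 168 (2019).

[R] C. Reutenauer, *Free Lie Algebras*, Oxford Univ. Press, 1993.

[TZ] T. Tao, T. Ziegler, Concatenation theorems for anti-Gowers-uniform functions and Host–Kra characteristic factors, *Discrete Anal.* (2016).

[Z] D. Zagier, Polylogarithms, Dedekind zeta functions and the algebraic $K$-theory of fields, in *Arithmetic Algebraic Geometry*, Progr. Math. 89, Birkhäuser, 1991.
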